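\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\rightarrow}
\newcommand{\black}{{\blacksquare}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\mdim}{{\rm mdim}\,}
\newcommand{\mesh}{{\rm mesh}\,}
\newcommand{\ord}{{\rm ord}\,}

\begin{document}

\title{\bf Embedding minimal systems in shifts over polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Lindenstrauss' problem of the optimal embedding constant for all
polyhedral alphabets. For a finite polyhedron $P$ of dimension $d\geq 1$, the
largest $c$ such that every minimal system of mean dimension $<c$ embeds in the
shift $P^\z$ is $d/2$. Thus branching in the alphabet never improves the
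constant. It does change the critical case: if $Y$ is the triod, then every
minimal system of mean dimension $\leq d/2$ embeds in
$(Y\times[0,1]^{d-1})^\z$, which is false for the shift over any compact
$d$-manifold.
\\
{\bf Math. Subj. Class.:} 37B05 (54F45)
\end{abstract}

\section{Introduction}
For a compact metric space $K$, let $c(K)$ be the supremum of the numbers $c$
such that every minimal dynamical system $(X,\z)$ with $\mdim X<c$ embeds
equivariantly in the shift $K^\z$. Our main result is

\begin{theorem}
\label{theorem-main}
For every finite polyhedron $P$ of dimension $d\geq 1$ we have $c(P)=d/2$.
\end{theorem}

The problem of finding this constant was posed for cubes by Lindenstrauss
\cite{lindenstrauss}. Gutman and Tsukamoto \cite{gutman-tsukamoto} proved that
every minimal system with $\mdim X<d/2$ embeds in $([0,1]^d)^\z$, and
Lindenstrauss and Tsukamoto \cite{lindenstrauss-tsukamoto} found a minimal system
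with $\mdim X=d/2$ that does not. The embedding theorem has since been extended
to other groups \cite{gutman-qiao-tsukamoto,gutman-liu} and, with dynamical
dimension in place of mean dimension, to arbitrary $\z$-actions \cite{shi}. These
extensions also concern cubes.

For other polyhedra, as far as we know, the only available bounds were
$d/2\leq c(P)\leq\min\{d,e/2\}$, where $e$ is the least dimension of a Euclidean
space in which $P$ embeds. For the triod $Y$ (three arcs with a common end-point)
they give $1/2\leq c(Y)\leq 1$, and for $Y^d$ they give $d/2\leq c(Y^d)\leq d$.

The lower bound in Theorem \ref{theorem-main} holds because $P$ contains a
$d$-cube. The upper bound is a special case of the next theorem. A compact metric
space is {\bf quasi-embeddable} in $\re^d$ if for every $\eta>0$ it admits a map
to $\re^d$ with fibers of diameter $<\eta$.

\begin{theorem}
\label{theorem-example}
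For every real $r>0$ there is a minimal system $X$ with $\mdim X=r$ having the
following properties. Let $d\geq 1$ and let $K$ be a compact metric space such
that $X$ embeds equivariantly in $K^\z$.

{\rm (i)} If $K$ is a countable union of closed sets quasi-embeddable in $\re^d$,
then $r\leq d/2$.

{\rm (ii)} If every point of $K$ has a closed neighborhood quasi-embeddable in
$\re^d$, then $r<d/2$.
\end{theorem}

Hence $c(K)=\dim K/2$ also for compact topological manifolds and finite
CW-complexes of positive dimension. The hypothesis of (i) cannot be weakened to
$\dim K\leq d$: Levin \cite{levin-2} showed that minimal systems with $\mdim X<d$
embed in $(D^d)^\z$ when $D$ is a dendrite whose end-points are dense.

By (ii), no compact $d$-manifold is a sufficient alphabet at the critical value
$r=d/2$. One branching is enough to change this.

\begin{theorem}
\label{theorem-critical}
Let $(X,\z)$ be a minimal system with $\mdim X\leq d/2$, $d\geq 1$, and let
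$w\in X$. Consider the maps $f=(f_1,\dots,f_d):X\lo Y\times[0,1]^{d-1}$ such that
$f_1(w)$ is the branch point of $Y$. For almost every such map, the induced map
$f^\z:X\lo(Y\times[0,1]^{d-1})^\z$ is an embedding.
\end{theorem}

This applies to every $d$-dimensional polyhedron in which three $d$-simplices
share a $(d-1)$-face. For graphs we get a complete answer.

\begin{corollary}
Let $P$ be a finite graph with at least one edge and let $r\geq 0$. All minimal
systems of mean dimension $r$ embed in $P^\z$ if and only if either $r<1/2$, or
$r=1/2$ and $P$ has a vertex of degree $\geq 3$.
\end{corollary}

For $d\geq 2$ there are polyhedra covered neither by Theorem
\ref{theorem-example}(ii) nor by Theorem \ref{theorem-critical}. For them we leave
the single value $r=d/2$ undecided.

The system in Theorem \ref{theorem-example} comes from the block construction of
Lindenstrauss and Weiss \cite{lindenstrauss-weiss}, and the use of products of
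triods as an obstruction is due to Lindenstrauss and Tsukamoto
\cite{lindenstrauss-tsukamoto}. We place small copies of this obstruction along
every orbit segment. A Baire category argument on invariant measures then finds
segments along which the branching of the alphabet is of no use. The proof of
Theorem \ref{theorem-critical} uses Levin's method \cite{levin-1} of combining
Kolmogorov--Ostrand covers, the mapping torus and level functions. We add a
synchronization of orbits, which yields maps that are at most two-to-one even
after a sparse set of coordinates is erased. The double points are then removed
at the branch point.

\section{Preliminaries}
Dynamical systems are actions on compact metric spaces, and maps are continuous.
``Almost every'' refers to a dense $G_\delta$ set in the uniform topology. An
{\bf $\epsilon$-map} is a map with fibers of diameter $<\epsilon$. Finite products
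carry the maximum metric.

We write actions as $x\mapsto x+z$. Every equivariant map $X\lo K^\z$ has the form
$f^\z(x)=(f(x+z))_{z\in\z}$ for a map $f:X\lo K$. Put
$\dist_N(x,y)=\max_{0\leq i<N}\dist(x+i,y+i)$. The order $\ord{\cal U}$ of a cover
is the largest number of its elements having a common point, and
$$\mdim X=\sup_{\epsilon>0}\ \lim_{N\to\infty}\frac1N\min\ord{\cal U},$$
where $\cal U$ runs over the finite open covers of $X$ of mesh $<\epsilon$ with
respect to $\dist_N$. Two finite open covers of orders $m+1$ and $m'+1$ have a
common open refinement of order $\leq m+m'+1$ \cite{lindenstrauss-weiss}.

\begin{theorem}
\label{theorem-ostrand}
{\rm (\cite{ostrand}; see \cite{levin-1}, Section 6)}
Let $\cal U$ be a finite open cover of a compact metric space with
$\ord{\cal U}\leq m+1$. For every $p$ there are finite families
${\cal F}_1,\dots,{\cal F}_p$, each consisting of disjoint closed sets and refining
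$\cal U$, such that every point is covered by all but at most $m$ of the families.
\end{theorem}

The mapping torus $M$ of $(X,\z)$ contains $X$ and carries a flow $p\mapsto p+t$
extending the action of $\z$ on $X$. We have $M=X+[0,1]$, and $\pi(x+t)=t\bmod 1$,
$x\in X$, defines a map $\pi:M\lo\re/\z$.

\begin{theorem}
\label{theorem-torus}
{\rm (\cite{levin-1}, Theorem 1.2; \cite{gutman-jin} for minimal systems)}
The time-one map of the flow on $M$ has mean dimension $\mdim X$.
\end{theorem}

We realize the triod as $Y=[-1,1]\cup\sqrt{-1}\,[0,1]\subset{\mathbb C}$, with
branch point $0$. The next two facts are standard.

\begin{proposition}
\label{prop-triod}
There is a map $h:[-1,1]^2\lo Y$ such that $h(t,0)=t$, $|h(v)|\leq\|v\|_\infty$,
and $h(v)\neq h(-v)$ for every $v\neq 0$.
\end{proposition}
{\bf Proof.} Put
$$h(t,c)=\begin{cases}
t & \text{if } c\leq 0,\\
t-c\,{\rm sign}\,t & \text{if } 0\leq c\leq|t|,\\
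\sqrt{-1}\,(c-|t|) & \text{if } c\geq|t|.
\end{cases}$$
To check the last property, let $v=(t,c)\neq 0$ with $c\geq 0$. Then $h(-v)=-t$.
If $c>|t|$, then $h(v)$ is not real. Otherwise $t\neq 0$ and $t\,h(v)\geq 0$. In
both cases $h(v)\neq -t$. $\black$

\begin{proposition}
\label{prop-separate}
Let $K$ be $Y$ or $[0,1]$, let $f:X\lo K$ be a map and let $\delta>0$. If $\cal D$
is a finite family of disjoint closed subsets of $X$ of sufficiently small mesh,
then some map $g:X\lo K$ that is $\delta$-close to $f$ sends the non-empty elements
of $\cal D$ to distinct points.
\end{proposition}
{\bf Proof.} Choose distinct points $y_D\in K$ close to the sets $f(D)$,
$D\in\cal D$. Extend the function equal to $y_D-f$ on each $D$ to a small map
$e:X\lo{\mathbb C}$. Compose $f+e$ with a fixed retraction ${\mathbb C}\lo K$.
$\black$\\

Let ${\cal D}_1,\dots,{\cal D}_k$ be families of disjoint subsets of $X$, and let
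$i\in\z$, $1\leq l\leq k$. A point $x$ is {\bf marked} at the pair $(i,l)$ if
${\cal D}_l$ covers $x+i$. A set $\Gamma\subset X$ {\bf agrees} at $(i,l)$ if
$\Gamma+i$ meets at most one element of ${\cal D}_l$. A pair $(i,l)$ lies
{\bf over} $I\subset\z$ if $i\in I$, and an {\bf $N$-interval} is a set of $N$
consecutive integers. Given $r$ and $N$, we call $x$ and $y$ {\bf linked} if
$\{x,y\}$ agrees at more than $rN$ pairs over every $N$-interval.

\begin{proposition}
\label{prop-cover}
Let $(X,\z)$ be an infinite minimal system with $\mdim X<r$. Let $w\in X$,
$k\geq1$ and $\epsilon>0$. For every sufficiently large $N$ there are finite
families ${\cal D}_1,\dots,{\cal D}_k$, each consisting of disjoint closed subsets
of $X$ of diameter $<\epsilon$, with the following properties.

{\rm (1)} Every point linked with $w$ is at distance $<\epsilon$ from $w$.

{\rm (2)} Let $\Gamma$ consist of $n\geq2$ points with pairwise distances
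$\geq\epsilon$, one of which is linked with all the others. Then over some
$N$-interval the set $\Gamma$ agrees at fewer than $\frac{n}{n-1}rN$ pairs.
\end{proposition}
{\bf Proof.} We may assume that the metric of $X$ is the restriction of a metric on
$M$. Fix $r'$ with $\mdim X<r'<r$. Take $N$ so large that $r'N+k+1<rN-1$, and put
$q=N+2$. By Theorem \ref{theorem-torus} and the continuity of the flow, for large
$N$ there is an open cover $\cal U$ of $M$ with $\ord{\cal U}\leq r'N$ and
$\mesh({\cal U}+t)<\epsilon/2$ for all $t\in[-1,q+1]$.

Choose $0<\kappa<1/(q+1)$ such that $\dist(p,p+t)<\epsilon/2$ for $p\in M$ and
$|t|<\kappa$. Pass to a common refinement of $\cal U$ and of the preimage under
$\pi$ of a fine cover of the circle. Then $\mesh\pi({\cal U})<\kappa$ and
$\ord{\cal U}\leq r'N+1$. Theorem \ref{theorem-ostrand} gives families
${\cal F}_{j,l}$, $0\leq j\leq q$, $1\leq l\leq k$, of disjoint closed sets refining
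$\cal U$, such that each point of $M$ is missed by at most $r'N$ of the families.

Put $t_j=jq/(q+1)$ and
$$E_j=\Big[t_j+\frac1{4(q+1)},\ t_{j+1}-\frac1{4(q+1)}\Big],\qquad 0\leq j\leq q.$$
These are disjoint intervals in $(0,q)$ of length $<1-\kappa$. Since
$t_j\equiv-j/(q+1)\pmod 1$, for every real $t$ at most one point of
$(t+\z)\cap[0,q)$ lies outside their union.

Take a neighborhood $V$ of $w$ in $X$ such that the sets $V+z$, $|z|\leq2q$, are
disjoint and have diameter $<\epsilon$. Let $\theta:X\lo[0,1]$ be a map that equals
$1$ near $w$ and vanishes outside $V$. Put $\phi=\min\{1,2-2\theta\}$ and consider
the level function \cite{lindenstrauss}
$$\xi(x)=\sum_{j\geq0}\phi(x)\phi(x-1)\cdots\phi(x-j).$$
By minimality only finitely many summands are not identically zero. Thus $\xi$ is
continuous, and $\xi(x+1)=\xi(x)+1$ whenever $\theta(x+1)\leq1/2$. Moreover, there
is $0<\tau<1/4$ such that
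\begin{equation}
\label{eq-level}
|\theta(x+z)-\theta(y+z)|<\tau\ \text{ for all }z\in\z\quad\Longrightarrow\quad
|\xi(x)-\xi(y)|<1.
\end{equation}
Let $s(x)\in[0,q)$ be the remainder of $\xi(x)$ modulo $q$.

For $|z|\leq q$ and $1\leq l\leq k$ choose a finite family ${\cal J}_{z,l}$ of
disjoint closed intervals in $[0,1]$ of length $<\tau$, one of which is
$[0,\beta_{z,l}]$ with $\beta_{z,l}>0$. We require that each number in $[0,1]$ be
missed by at most one of these families. To get them, delete from $[0,1]$ small
neighborhoods of pairwise disjoint, sufficiently dense finite subsets of $(0,1)$.
Put
$$Z_l=\{x\in X:\theta(x-z)\leq\beta_{z,l}\text{ for all }|z|\leq q\}.$$
The family ${\cal D}_l$ consists of the {\it special} sets
$$\theta^{-1}(J)+z,\qquad |z|\leq q,\quad J\in{\cal J}_{z,l},\quad 0\notin J,$$
and the {\it ordinary} sets
$$\{x\in Z_l:\ s(x)\in E_j,\ x-s(x)\in F\},\qquad 0\leq j\leq q,\quad
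F\in{\cal F}_{j,l}.$$
All these sets are closed and disjoint, and the special ones have diameter
$<\epsilon$. We need three observations.

\medskip
(A) {\it If $x,y$ lie in one ordinary set and $i$ is an integer with
$s(x)-i\in[-1,q+1]$, then $\dist(x-i,y-i)<\epsilon$.}

The points $p=x-s(x)$ and $p'=y-s(y)$ lie in one element of $\cal U$. Applying
$\pi$, we see that $s(x)-s(y)$ is within $\kappa$ of an integer. Since
$|s(x)-s(y)|<1-\kappa$, this integer is $0$. For $t=s(x)-i$ we have $x-i=p+t$ and
$y-i=p'+t+(s(y)-s(x))$, and (A) follows. The case $i=0$ shows that ordinary sets
have diameter $<\epsilon$.

\medskip
(B) {\it Suppose that $\theta(y+z)\leq1/2$ for all $|z|\leq q$. Let
$I\subset[-q,q]$ be an $N$-interval with $\xi(y)+I\subset[bq,(b+1)q)$ for an
integer $b$. Then $y$ is unmarked at fewer than $rN-1$ pairs over $I$.}

For $i\in I$ we have $s(y+i)=\xi(y)+i-bq$, so the point $p=y+i-s(y+i)$ does not
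depend on $i$. With at most one exception, the numbers $s(y+i)$ lie in intervals
$E_{j(i)}$, and the indices $j(i)$ are distinct. Hence, for all but at most $k+r'N$
pairs over $I$, the index $j(i)$ is defined and ${\cal F}_{j(i),l}$ covers $p$.

If $y$ is unmarked at such a pair, then $y+i$ lies neither in $Z_l$ nor in a
special set. So $\theta(y+i-z)$ is missed by ${\cal J}_{z,l}$ for some $|z|\leq q$.
In particular $y+u\in V$ for $u=i-z\in[-2q,2q]$. At most one $u$ has this property,
and it determines $(z,l)$ and hence $(i,l)$. Thus $y$ is unmarked at no more than
$r'N+k+1$ pairs.

\medskip
(C) {\it If $x$ and $y$ are linked, then $|\theta(x+z)-\theta(y+z)|<\tau$ for all
$z\in\z$.}

Being linked is symmetric and invariant under the action. So we may assume that
$z=0$ and $\theta(x)\geq\tau$. Then for all but at most one pair $(i,l)$ over
$[-q,q]$, the point $x+i$ lies in a special set $\theta^{-1}(J)+i$ of ${\cal D}_l$.

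There is an $N$-interval $I\subset[-q,q]$ over which $y$ is unmarked at fewer than
$rN-1$ pairs. If $\theta(y+u)\leq1/2$ for all $|u|\leq q$, this follows from (B).
If $\theta(y+u)>1/2$ for some $|u|\leq q$, then $y$ is unmarked at no more than one
pair over $[u-q,u+q]$, and we take $I\subset[u-q,u+q]\cap[-q,q]$.

Since $x$ and $y$ are linked, there is a pair $(i,l)$ over $I$ at which $\{x,y\}$
agrees, $y$ is marked, and $x+i$ lies in a special set $\theta^{-1}(J)+i$. Then
$y+i$ lies in the same set. Hence $\theta(x),\theta(y)\in J$, which proves (C).

\medskip
If $x$ is linked with $w$, then $\theta(x)>0$ by (C). So $x\in V$, and (1) holds.

Let $\Gamma$ be as in (2) and let $x\in\Gamma$ be linked with the other points. If
$\theta(x+z)\geq\tau$ for some $|z|\leq q$, then (C) gives $\Gamma\subset V-z$, which
is impossible. Therefore $\theta(y+z)<2\tau<1/2$ for all $y\in\Gamma$ and
$|z|\leq q$. Also $|\xi(y)-\xi(x)|<1$ by (\ref{eq-level}). Take the integer $b$ with
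$bq\leq\xi(x)<(b+1)q$ and the $N$-interval
$$I=\{i\in\z:\ bq+1\leq\xi(x)+i<(b+1)q-1\}.$$
By (B), every $y\in\Gamma$ is unmarked at fewer than $rN$ pairs over $I$.

Suppose that $i\in I$, that $y,y'\in\Gamma$, and that $y+i$ and $y'+i$ lie in one
element of ${\cal D}_l$. If this element is special, then $y,y'\in V+z$ for some
$|z|\leq2q$. If it is ordinary, then (A) applies, because
$s(y+i)-i=\xi(y)-bq\in[-1,q+1]$. In both cases $\dist(y,y')<\epsilon$, so $y=y'$.
Thus at least $n-1$ points of $\Gamma$ are unmarked at each pair over $I$ where
$\Gamma$ agrees. The number of these pairs is therefore less than $nrN/(n-1)$.
$\black$

\section{Proof of Theorem \ref{theorem-example}}
{\bf The system.} Let $C\subset[0,1]^2$ be the Sierpi\'nski carpet. We use that
$\dim C=1$, that $C$ contains a side of the square, and that every non-empty open
subset of $C$ contains a triod. Fix an integer $a>r$, and put $B=C^a$ and
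$\rho=r/a$. Give $B^\z$ the metric $\dist(x,y)=\max_z2^{-|z|}\dist(x_z,y_z)$.
Choose rational numbers $1=\rho_0>\rho_1>\dots$ converging to $\rho$.

A {\it filling} of a word over $B\cup\{*\}$ is obtained by replacing each star by
an arbitrary element of $B$. We define words $w_n$ of length $\ell_n$ with
$\rho_n\ell_n$ stars, starting from $w_0=*$. Let $B_n\subset B^{\ell_n}$ be the set
of fillings of $w_n$. Put
$$w_{n+1}=v_n\,w_n^{q_n},$$
where $w_n^{q_n}$ is $w_n$ repeated $q_n$ times and $v_n$ is a concatenation of
$p_n$ words from $B_n$. We require that $v_n$ contain all the words of a finite
$2^{-n}$-net in $B_n\times B_n$, and that
\begin{equation}
\label{eq-parameters}
\frac{q_n}{p_n+q_n}=\frac{\rho_{n+1}}{\rho_n},\qquad q_n\geq n+3,\qquad
(\rho_{n+1}-\rho)\ell_{n+1}\geq n+1.
\end{equation}
This is achieved by taking $p_n$ and $q_n$ large with the prescribed ratio. Note
that $p_n/q_n\to0$.

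Let $X_n\subset B^\z$ consist of all two-sided concatenations of words from $B_n$,
in any position. These sets are closed, invariant and decreasing. Put
$X=\bigcap_nX_n$. A subword of length $\leq\ell_n$ of a point of $X$ is contained in
a word from $B_n\times B_n$, and every point of $X$ contains $v_n$. Hence $X$ is
minimal. We will use the following property.

\medskip
$(\dagger)$ {\it The word $w_n^{q_n}$ extends to a two-sided infinite word all of
whose fillings lie in $X$.}

\medskip
Indeed, $w_n^{q_n}$ occurs in $w_{n+1}$, and each $w_m$ occurs in $w_{m+1}$ away from
both ends. The union of these nested occurrences is a two-sided word whose fillings
lie in every $X_m$.

The projection of $X_n$ to $N$ consecutive coordinates is a finite union of copies
of spaces $B^j$ with $j\leq\rho_n(N+\ell_n)$. Its dimension is at most
$a\rho_n(N+\ell_n)$, so $\mdim X\leq a\rho_n$ for every $n$. On the other hand, by
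$(\dagger)$ the space $X$ contains a copy of the cube $[0,1]^{a\rho_n\ell_n}$ on
which $\dist_{\ell_n}$ dominates the maximum metric. By the Lebesgue covering
theorem, open covers of this cube of mesh $<1$ have order $>a\rho_n\ell_n$. Thus
$\mdim X=r$.

Let $S^{2k-1}$ be the boundary of $([-1,1]^2)^k$. We call a map $u:S^{2k-1}\lo X$ an
{\bf $(\epsilon,\eta,N)$-sphere at $x$} if
$$\dist_N(u(v),x)\leq\epsilon\quad\text{and}\quad\dist_N(u(v),u(-v))\geq\eta
\qquad\text{for all }v\in S^{2k-1}.$$

\begin{proposition}
\label{prop-spheres}
For every $\epsilon>0$ there is $\eta>0$ with the following properties.

{\rm (1)} For all large $N$ and every $x\in X$ there is an $(\epsilon,\eta,N)$-sphere
at $x$ with $k\geq(r-o(1))N$, where $o(1)\to0$ as $N\to\infty$ uniformly in $x$.

{\rm (2)} For all large $n$ there is an $(\epsilon,\eta,\ell_n)$-sphere at some point
of $X$ with $k\geq r\ell_n+n$.
\end{proposition}
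{\bf Proof.} Choose finitely many embeddings $e:Y\lo C$ such that every
$\epsilon$-ball of $C$ contains the image of one of them. Let $h$ be the map of
Proposition \ref{prop-triod}. Let $\eta>0$ be the minimum of
$\dist(e(h(v)),e(h(-v)))$ over these embeddings and over $\|v\|_\infty=1$. Take $L$
with $2^{-L}<\epsilon$.

Suppose that the restriction of $x$ to $[-L,N+L)$ is a filling of a subword of
$w_n^{q_n}$ having $j\geq1$ stars in the positions $[0,N)$. By $(\dagger)$ there is
$x'\in X$ that coincides with $x$ on $[-L,N+L)$ and stays in $X$ after any change in
these $j$ positions. The positions carry $k=aj$ coordinates with values in $C$. For
the $m$-th coordinate choose one of our embeddings $e_m$ whose image is within
$\epsilon$ of its value. Define $u(v_1,\dots,v_k)$ by replacing, for each $m$, this
coordinate of $x'$ with $e_m(h(v_m))$. At each point of $S^{2k-1}$ some $v_m$ has
norm $1$. Hence $u$ is an $(\epsilon,\eta,N)$-sphere at $x$. It remains to count
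stars.

For (1), let $n$ be the least integer with $N+2L\leq(q_n-1)\ell_n$. Since $x\in X_n$,
the restriction of $x$ to $[-L,N+L)$ is a filling of a subword of $w_n^{q_n}$. The
periodic word $\dots w_nw_n\dots$ is obtained from $\dots w_{n-1}w_{n-1}\dots$ by
filling one segment of length $p_{n-1}\ell_{n-1}$ in each period. Therefore
$$j\geq\rho_{n-1}(N-\ell_{n-1})-\Big(\frac N{\ell_n}+1\Big)p_{n-1}\ell_{n-1}.$$
As $N\to\infty$ we have $n\to\infty$ and $N+2L>(q_{n-1}-1)\ell_{n-1}$. Since
$p_{n-1}/q_{n-1}\to0$, the number $p_{n-1}\ell_{n-1}$ is both $o(N)$ and
$o(\ell_n)$. Thus $j\geq(\rho-o(1))N$.

For (2), take $N=\ell_n\geq L$ and a point $x$ whose restriction to
$[-\ell_n,2\ell_n)$ is a filling of $w_n^3$. Then
$k=a\rho_n\ell_n\geq r\ell_n+n$ by (\ref{eq-parameters}). $\black$\\

Now let $K=\bigcup_jK_j$, where the $K_j$ are non-empty closed sets quasi-embeddable
in $\re^d$, and let $f:X\lo K$ be a map such that $f^\z$ is an embedding. We have
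$\dim K_j\leq d$, so $\dim K\leq d$ by the countable sum theorem. Thus we may assume
that $K\subset\re^p$ with $p=2d+1$. By compactness, for every $\eta>0$ there are
$\eta'>0$ and $L'$ such that, for all $N$ and all $y,y'\in X$,
\begin{equation}
\label{eq-inverse}
\|f(y+i)-f(y'+i)\|<\eta'\ \text{ for }-L'\leq i<N+L'\quad\Longrightarrow\quad
\dist_N(y,y')<\eta.
\end{equation}

\medskip
\noindent{\bf Proof of (i).} Assume that $2r>d$, and fix $\gamma>0$ with
\begin{equation}
\label{eq-gamma}
d+(5p+4)\gamma<2r.
\end{equation}
Put $A_j=f^{-1}(K_j)$ and $\mu_{x,N}=\frac1N\sum_{0\leq i<N}\delta_{x+i}$. Let
$\cal M$ be the set of all weak limits of sequences $\mu_{x_n,N_n}$ with
$N_n\to\infty$. It is non-empty and compact in the Prokhorov metric. Each function
$\nu\mapsto\nu(A_j)$ is upper semicontinuous on $\cal M$, so its points of continuity
form a dense $G_\delta$ subset of $\cal M$. Let $\mu\in\cal M$ be a point of
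continuity of all these functions.

Choose $J$ with $\mu(A_1\cup\dots\cup A_J)>1-\gamma$. Denote by $A_j^+$ the closed
$2\epsilon$-neighborhood of $A_j$. Take $\epsilon>0$ so small that for $j\leq J$ and
for every $\nu\in\cal M$ at distance $\leq\epsilon$ from $\mu$ we have
\begin{equation}
\label{eq-continuity}
\mu(A_j^+)<\mu(A_j)+\gamma/J,\qquad\nu(A_j)>\mu(A_j)-\gamma/J.
\end{equation}
Take $\eta$ from Proposition \ref{prop-spheres}, and then $\eta'$ and $L'$ from
(\ref{eq-inverse}).

For $j\leq J$ extend an $\eta'$-map $K_j\lo\re^d$ to a map $\Phi_j:K\lo\re^d$. By
compactness there is $\zeta>0$ such that, for $j\leq J$, the map $\Phi_j$ is an
$\eta'$-map on the closed $\zeta$-neighborhood of $K_j$ in $K$, and the open set
$$G_j=\{y\in X:\dist(f(y),K_j)<\zeta\}\supset A_j$$
lies in the $\epsilon$-neighborhood of $A_j$. Define $R_j:K\lo\re^{p+1}$ by
$$R_j(b)=\max\{\dist(b,K_j)-\zeta,0\}\cdot(1,b).$$
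If $R_j(b)=R_j(b')$, then either $b=b'$ or both points are within $\zeta$ of $K_j$.
Hence
\begin{equation}
\label{eq-chart}
\Phi_j(b)=\Phi_j(b')\ \text{ and }\ R_j(b)=R_j(b')\quad\Longrightarrow\quad
\|b-b'\|<\eta'.
\end{equation}

Let $\mu_{x_n,N_n}\to\mu$ with $N_n\to\infty$. We claim that for large $n$ the point
$x=x_n$ and the number $N=N_n$ satisfy
\begin{gather*}
\mu_{x,N}(A_1^+\cup\dots\cup A_J^+)>1-\gamma,\\
\mu_{x,N}(A_j^+)<\mu(A_j)+\gamma/J,\qquad\mu_{y,N}(G_j)>\mu(A_j)-\gamma/J
\end{gather*}
for all $j\leq J$ and all $y$ with $\dist_N(x,y)\leq\epsilon$. The first two
inequalities follow from weak convergence. Suppose that the third fails for a fixed
$j$ and points $y_n$ along a subsequence. The Prokhorov distance between
$\mu_{x_n,N_n}$ and $\mu_{y_n,N_n}$ is at most $\epsilon$. So a limit point $\nu$ of
the measures $\mu_{y_n,N_n}$ lies in $\cal M$ at distance $\leq\epsilon$ from $\mu$.
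Since $G_j$ is open, $\nu(A_j)\leq\nu(G_j)\leq\mu(A_j)-\gamma/J$. This contradicts
(\ref{eq-continuity}) and proves the claim.

Put $I_j=\{0\leq i<N:x+i\in A_j^+\}$ and $I=I_1\cup\dots\cup I_J$. Then
$|I|>(1-\gamma)N$. For each $i\in I$ fix $j(i)$ with $i\in I_{j(i)}$. Let
$\dist_N(x,y)\leq\epsilon$. The set $\{0\leq i<N:y+i\in G_j\}$ is contained in $I_j$,
and by the claim it omits fewer than $2\gamma N/J$ elements of $I_j$. Since
$R_j\circ f$ vanishes on $G_j$, we obtain
\begin{equation}
\label{eq-sparse}
|\{i\in I:R_{j(i)}(f(y+i))\neq0\}|<2\gamma N.
\end{equation}

Let $u$ be an $(\epsilon,\eta,N)$-sphere at $x$ with $k\geq(r-o(1))N$. For
$v\in S^{2k-1}$ write $b_i(v)=f(u(v)+i)$ and define
\begin{gather*}
\alpha(v)=\big(\Phi_{j(i)}(b_i(v))\big)_{i\in I},\qquad
\beta(v)=\big(R_{j(i)}(b_i(v))\big)_{i\in I},\\
\omega(v)=\big(b_i(v)\big)_{i\in[-L',N+L')\setminus I}.
\end{gather*}
By (\ref{eq-sparse}), each vector $\beta(v)$ has at most
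$m=\lfloor2(p+1)\gamma N\rfloor$ non-zero real coordinates. A Vandermonde matrix with
$2m$ rows defines a linear map $\Lambda$ that is injective on the set of such
vectors. The map $(\alpha,\Lambda\beta,\omega)$ takes values in a Euclidean space of
dimension at most
$$dN+4(p+1)\gamma N+p(\gamma N+2L').$$
By (\ref{eq-gamma}), this is less than $2k-1$ for large $n$. The Borsuk--Ulam theorem
then gives $v$ such that each of $\alpha$, $\beta$ and $\omega$ takes equal values at
$v$ and $-v$. By (\ref{eq-chart}) and (\ref{eq-inverse}) we get
$\dist_N(u(v),u(-v))<\eta$, a contradiction.

\medskip
\noindent{\bf Proof of (ii).} Assume that $2r\geq d$. Now we can take finitely many
sets $K_j$ whose interiors cover $K$. Choose $\epsilon$ such that $f$ sends each
closed $\epsilon$-ball into some $K_j$. Take $\eta$, $\eta'$ and $L'$ as before, and
$\eta'$-maps $\Phi_j:K_j\lo\re^d$.

Let $N=\ell_n$ and let $u$ be an $(\epsilon,\eta,N)$-sphere with $k\geq rN+n$. For
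each $0\leq i<N$ the map $b_i(v)=f(u(v)+i)$ takes values in a single set $K_{j(i)}$.
Define $\alpha$ and $\omega$ as above with $I=\{0,\dots,N-1\}$. Then
$(\alpha,\omega)$ maps $S^{2k-1}$ to $\re^{dN+2pL'}$, and $dN+2pL'\leq2k-1$ for large
$n$. The Borsuk--Ulam theorem and (\ref{eq-inverse}) give the same contradiction.
$\black$

\section{Proof of Theorem \ref{theorem-critical}}
The case of finite $X$ is trivial, so let $X$ be infinite. Put
$K=Y\times[0,1]^{d-1}$. Let $O$ be a closed neighborhood of $w$ such that the sets
$O+z$, $0\leq z<20$, are disjoint. For a map $g:X\lo K$ we write $x\sim_gy$ if
$g(x+z)=g(y+z)$ for every $z$ such that neither $x+z$ nor $y+z$ lies in $O$. This
relation is symmetric and invariant under the action, and the set of triples
$(g,x,y)$ with $x\sim_gy$ is closed.

\begin{proposition}
\label{prop-generic}
Almost every map $g$ in the space of all maps $X\lo K$ has the following
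properties.

{\rm (a)} If $x\sim_gw$, then $x=w$.

{\rm (b)} For every $x$ there is at most one $y\neq x$ with $x\sim_gy$.

{\rm (c)} For every $\epsilon>0$ and every non-empty open $U\subset X$ there is a map
$\psi:X\lo\re$ vanishing outside $U$ such that $(g,\psi)^\z$ is an $\epsilon$-map.
\end{proposition}
{\bf Proof.} Fix $\epsilon$ and $U$. Consider the maps $g$ satisfying these three
conditions:
\begin{itemize}
\item $x\sim_gw$ implies $\dist(x,w)<\epsilon$;
\item there are no points $x,y,y'$ with pairwise distances $\geq\epsilon$ such that
$x\sim_gy$ and $x\sim_gy'$;
\item (c) holds for the given $\epsilon$ and $U$.
\end{itemize}
By compactness these maps form an open set. It suffices to show that it is dense,
since we can then intersect over $\epsilon=1/n$ and over $U$ in a countable base.

Take a closed set $U_0\subset U$ with non-empty interior. By minimality there is $L$
such that any $L$ consecutive points of an orbit include a point of $U_0$. Fix $r$
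with
$$\frac d2<r<\min\Big\{0.55\,d,\ \frac d2+\frac1{4L}\Big\}.$$
Let $f:X\lo K$ and $\delta>0$ be given. Decreasing $\epsilon$ only strengthens our
conditions. So we may assume that Proposition \ref{prop-separate} applies to every
coordinate of $f$ and every family of mesh $<\epsilon$, and that the
$\epsilon$-neighborhood of $U_0$ lies in $U$.

Apply Proposition \ref{prop-cover} with $k=d+1$ and a large $N$. Choose
$g=(g_1,\dots,g_d)$ that is $\delta$-close to $f$ and such that $g_l$ sends the
elements of ${\cal D}_l$ to distinct points. Choose $\psi$ that sends the elements of
${\cal D}_{d+1}$ contained in $U$ to distinct non-zero numbers, and that vanishes on
the other elements and outside $U$.

During an $N$-interval an orbit visits $O$ at most $N/20+1$ times. If $x\sim_gy$, then
$\{x,y\}$ agrees at no fewer than $d(0.9N-2)>rN$ pairs over every $N$-interval. So $x$
and $y$ are linked, and the first condition follows from Proposition
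\ref{prop-cover}(1).

If $x\sim_gy$ and $x\sim_gy'$, then $\{x,y,y'\}$ agrees at no fewer than
$d(0.85N-3)>\frac32rN$ pairs over every $N$-interval. The second condition follows
from Proposition \ref{prop-cover}(2) with $n=3$.

Finally, let $(g,\psi)^\z(x)=(g,\psi)^\z(y)$. Then $\{x,y\}$ agrees at all pairs
$(i,l)$ with $l\leq d$. It also agrees at $(i,d+1)$ whenever $x+i\in U_0$, because an
element of ${\cal D}_{d+1}$ containing $x+i$ lies in $U$. This gives at least
$dN+\lfloor N/L\rfloor>2rN$ pairs over every $N$-interval. Proposition
\ref{prop-cover}(2) with $n=2$ shows that $\dist(x,y)<\epsilon$. $\black$\\

Let $\cal H$ be the complete metric space of maps $f:X\lo K$ with $f_1(w)=0$. For each
$\epsilon>0$, the maps $f\in\cal H$ for which $f^\z$ is an $\epsilon$-map form an open
set. By the Baire theorem it suffices to show that this set is dense. Fix
$f\in\cal H$, $\epsilon>0$ and $0<\delta<1$. We will find $g'\in\cal H$ within
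$5\delta$ of $f$ such that $(g')^\z$ is an $\epsilon$-map.

Take $O$ as above and so small that $|f_1|<\delta$ on $O$. The triod
$Y_\delta=\{t\in Y:|t|\leq\delta\}$ is an absolute retract. Hence we can change $f_1$
on the set $\{|f_1|<\delta\}$, keeping its values there in $Y_\delta$, so that it
equals $\delta/2$ on $O$. Approximate the resulting map, with error $<\delta/2$, by a
map $g$ satisfying (a), (b) and (c). Then $g$ is $3\delta$-close to $f$ and
$g_1(O)\subset(0,\delta)$.

Let $O_1$ be an open neighborhood of $w$ whose closure lies in ${\rm int}\,O$. By (a),
the fiber of $g^\z$ through $w$ is $\{w\}$. So there is an open neighborhood $U$ of $w$
such that every fiber of $g^\z$ meeting $U$ lies in $O_1$. Take $\psi$ from (c) for
this $U$ and $\epsilon$, and rescale it so that $|\psi|\leq\delta/2$.

Choose maps $\chi,\chi_1:X\lo[0,1]$ such that $\chi=1$ on $O_1$, $\chi=0$ outside
${\rm int}\,O$, and $\{\chi_1>0\}=O_1$. Put
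$$b(x,y)=\chi_1(x)\chi_1(y)\big(\psi(x)-\psi(y)\big).$$
With $h$ as in Proposition \ref{prop-triod}, define for $x,y\in O$
$$G(x,y)=\big(1-\chi(x)\chi(y)\big)\frac{g_1(x)+g_1(y)}2+
h\Big(\frac{g_1(x)-g_1(y)}2,\ b(x,y)\Big).$$
If $b(x,y)\neq0$, the first summand vanishes. If $b(x,y)=0$, then $G(x,y)$ is a real
number between $(g_1(x)-g_1(y))/2$ and $g_1(x)$. In both cases $G(x,y)\in Y_\delta$.
Also $G(x,y)=g_1(x)$ when $\chi(x)\chi(y)=0$. Therefore $G$ extends to a map
$X\times X\lo Y$ by setting $G(x,y)=g_1(x)$ outside $O\times O$. Interchanging $x$ and
$y$ preserves the first summand and negates the argument of $h$. By Proposition
\ref{prop-triod}, for all $x,y\in X$,
\begin{equation}
\label{eq-G}
G(x,y)=G(y,x)\quad\Longrightarrow\quad g_1(x)=g_1(y)\ \text{ and }\ b(x,y)=0.
\end{equation}

Consider the compact symmetric set
$$\Sigma=\{(x,y):x\sim_gy,\ \dist(x,y)\geq\epsilon\}.$$
For every $(x,y)\in\Sigma$ there is $z\in\z$ such that
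\begin{equation}
\label{eq-witness}
g(x+z)\neq g(y+z)\quad\text{or}\quad b(x+z,y+z)\neq0.
\end{equation}
Indeed, if $g^\z(x)=g^\z(y)$, then $\psi(x+z)\neq\psi(y+z)$ for some $z$. One of the
points $x+z$, $y+z$ lies in $U$. So both lie in $O_1$, and $b(x+z,y+z)\neq0$. By
compactness there is $n$ such that $z$ in (\ref{eq-witness}) can always be taken with
$|z|\leq n$.

The set $\{(x+z,y+z):(x,y)\in\Sigma,\ |z|\leq n\}$ is compact and symmetric, and it
consists of pairs of distinct points related by $\sim_g$. By (b), its projection to
the first factor is injective. Hence it is the graph of a continuous involution
$\sigma$ of a compact set $A\subset X$. By (a), $w\notin A$. Define
$$g'_1(x)=\begin{cases}
G(x,\sigma(x)) & \text{if } x\in A,\\
g_1(x) & \text{if } x\notin{\rm int}\,O,\\
0 & \text{if } x=w.
\end{cases}$$
The first two formulas coincide where both apply. So $g_1'$ is continuous on a closed
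subset of $X$, and it sends the points of $O$ in this subset to $Y_\delta$. Extend it
over $O$ with values in $Y_\delta$, and put $g'=(g'_1,g_2,\dots,g_d)$. Then
$g'\in\cal H$, the map $g'$ is $5\delta$-close to $f$, and $g'=g$ outside $O$.

Suppose that $(g')^\z(x)=(g')^\z(y)$ and $\dist(x,y)\geq\epsilon$. Since $g'=g$ outside
$O$, we have $(x,y)\in\Sigma$. For $|z|\leq n$ the involution $\sigma$ interchanges
$x+z$ and $y+z$, and so $G(x+z,y+z)=G(y+z,x+z)$. By (\ref{eq-G}), and since
$g_2,\dots,g_d$ were not changed, we get $g(x+z)=g(y+z)$ and $b(x+z,y+z)=0$ for all
$|z|\leq n$. This contradicts (\ref{eq-witness}). Thus $(g')^\z$ is an $\epsilon$-map.
$\black$

\end{document}
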